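\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Attraction-repulsion chemotaxis systems with logistic source and a free boundary:
dichotomy for arbitrary sensitivities, and the spreading speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a one-dimensional chemotaxis system with a logistic source and a Stefan type
free boundary. Bao and Shen proved a spreading-vanishing dichotomy for it when the
logistic damping dominates the attraction. We prove the dichotomy for all chemotactic
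sensitivities and find the exact critical length. We also show that a spreading solution
is uniformly positive up to the front, and that the velocity of the front eventually
stays between two positive constants. For constant coefficients and weak chemotaxis, all
spreading solutions converge to one semi-wave. Its speed is strictly lowered by
attraction and strictly raised by repulsion, contrary to a conjecture of Yang and Bao.
\end{abstract}

\section{Introduction}

This paper deals with the long time behavior of the free boundary problem
\begin{equation}\label{one}
\begin{cases}
u_t=u_{xx}-\chi_1(uv_{1,x})_x+\chi_2(uv_{2,x})_x+u(a(t,x)-b(t,x)u), & 0<x<h(t)\\
0=v_{i,xx}-\lambda_iv_i+\mu_iu\quad(i=1,2), & 0<x<h(t)\\
h'(t)=-\nu u_x(t,h(t))\\
u_x(t,0)=v_{i,x}(t,0)=0,\quad u(t,h(t))=v_{i,x}(t,h(t))=0\\
h(0)=h_0,\quad u(0,\cdot)=u_0 .
\end{cases}
\end{equation}
Here $u$ is the density of an invading species, $v_1$ is an attractant, $v_2$ is a
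repellent, and $h(t)$ is the invasion front; see \cite{BS1} for the modeling. The
constants satisfy $\nu,\lambda_i>0$ and $\chi_i,\mu_i\ge0$, and the data satisfy
\begin{equation}\label{data}
h_0>0,\quad u_0\in C^2([0,h_0]),\quad u_0\ge0,\quad u_0\not\equiv0,\quad u_0'(0)=u_0(h_0)=0 .
\end{equation}
Our only standing assumption is the following.

\medskip
\noindent{\bf (H0)} {\it The functions $a,b$ are bounded and locally Lipschitz, and their
infima $a_{\inf},b_{\inf}$ are positive.}
\medskip

\noindent It is invariant under time translation, so the initial time is taken to be $0$.

We begin with what is known. For $\chi_1=\chi_2=0$ and constant $a,b$, problem
\eqref{one} is the model of Du and Lin \cite{DL}. By \cite{DL,BDK}, there is exactly one
$c_0\in(0,2\sqrt a)$ for which
\begin{equation}\label{q}
q''-c_0q'+q(a-bq)=0\ \ (y>0),\qquad q(0)=0,\quad \nu q'(0)=c_0,\quad q(\infty)=a/b
\end{equation}
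has a positive solution, and $q'>0$ on $[0,\infty)$. Du, Matsuzawa and Zhou \cite{DMZ}
showed that spreading solutions converge to this semi-wave; see \cite{DM} for
time-periodic media. These works rely on a comparison principle, which chemotaxis destroys.

Bao and Shen \cite{BS2} studied \eqref{one} under the hypothesis

\medskip
\noindent{\bf (H1)} $b_{\inf}>\chi_1\mu_1-\chi_2\mu_2+\widetilde M$,
\medskip

\noindent where $\widetilde M\in[0,\chi_2\mu_2]$ is an explicit constant. For pure
attraction it reads $b_{\inf}>\chi_1\mu_1$. Put $h_\infty=\lim_{t\to\infty}h(t)$. Their main
result \cite[Theorem 1.3]{BS2} says that either $h_\infty\le l^*$ and $u\to0$, or
$h_\infty=\infty$ and $u$ is eventually bounded away from zero on each compact set. Here
$l^*$ is the length at which the lower endpoint $\lambda_{\min}(a,l)$ of the principal
spectrum vanishes. Lower bounds on compact sets that do not depend on the data are
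obtained in \cite[Theorem 1.4]{BS2} under a stronger hypothesis. For constant
coefficients they are obtained in \cite{BS3}, for a two-species system and under the
analogue of (H1). A related model is treated in \cite{ZLZ}. Yang and Bao \cite{YB} listed
the existence of $\lim h(t)/t$ as an open problem. On numerical evidence, they
conjectured that this limit exists and does not depend on $\chi_1,\chi_2$.

Some notation is needed for our results. Put
\[
\chi=\chi_1\mu_1+\chi_2\mu_2,\qquad \kappa=\min\{\sqrt{\lambda_1},\sqrt{\lambda_2}\}.
\]
A constant is called {\it universal} if it depends only on
$a_{\inf},a_{\sup},b_{\inf},b_{\sup},\lambda_1,\lambda_2,\nu$ and an upper bound for $\chi$.
In particular, it does not depend on the initial data. Extend $a,b$ evenly in $x$. For a
bounded open interval $J$, let $z_J$ solve
\[
z_t=z_{xx}+a(t,x)z\ \text{ in }J,\qquad z=0\ \text{ on }\partial J,\qquad z(0,\cdot)=1,
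\]
and define
\begin{equation}\label{Lambda}
\Lambda(J)=\limsup_{t\to\infty}\frac{\ln\|z_J(t)\|_\infty}{t},\qquad
l_*=\sup\{l>0\mid\Lambda((-l,l))<0\}.
\end{equation}
By Lemma \ref{l-spec}, $0<l_*<\infty$. Solutions are understood to be classical for $t>0$,
with $u$ and $u_x$ continuous up to $t=0$.

The first theorem gives global existence with no restriction on the parameters.

\begin{thm}[Global existence]\label{T1}
For all data satisfying \eqref{data}, problem \eqref{one} has a unique global solution,
and $u$ is bounded. There is a universal $M$ such that
\[
0\le u(t,x)\le M\min\{1,h(t)-x\},\qquad 0<h'(t)\le\nu M\qquad\forall\,t\ge3,\ 0\le x\le h(t).
\]
\end{thm}

The second theorem is the main result.

\begin{thm}[Spreading-vanishing dichotomy]\label{T2}
Let $\chi_1,\chi_2\ge0$ be arbitrary. There is a universal $m>0$ such that each solution of
\eqref{one}, \eqref{data} satisfies exactly one of the following.
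\begin{itemize}
\item[(i)] (Vanishing) $h_\infty\le l_*$ and $\|u(t)\|_\infty\to0$ as $t\to\infty$.
\item[(ii)] (Spreading) There is $T$ such that, for $t\ge T$ and $0\le x\le h(t)$,
\[
m\min\{1,h(t)-x\}\le u(t,x)\le M\min\{1,h(t)-x\},\qquad \nu m\le h'(t)\le\nu M .
\]
\end{itemize}
The length $l_*$ is sharp. If $h_0\ge l_*$, then (ii) holds. If $h_0<l_*$, then (i) holds
whenever $\|u_0\|_\infty$ is small enough.
\end{thm}

For constant $a,b$, a {\it semi-wave} is a number $c>0$ together with a positive solution
$Q$, with $V_1,V_2$ bounded, of
\begin{equation}\label{Q}
\begin{cases}
Q''-cQ'-\big(Q(\chi_1\mu_1V_1'-\chi_2\mu_2V_2')\big)'+Q(a-bQ)=0,\quad
-V_i''+\lambda_iV_i=Q\quad(y>0)\\
Q(0)=V_i'(0)=0,\quad \nu Q'(0)=c,\quad Q(\infty)=a/b .
\end{cases}
\end{equation}
The third theorem determines the speed and the shape of the invasion for weak chemotaxis.

\begin{thm}[Spreading speed and convergence]\label{T3}
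Let $a,b$ be constants. There is $\chi^*=\chi^*(a,b,\lambda_1,\lambda_2,\nu)>0$ such that, for
$\chi\le\chi^*$, there is a semi-wave $(c,Q)$ with the following properties.
\begin{itemize}
\item[(i)] For every spreading solution, $h'(t)\to c$ exponentially, $h(t)-ct$ has a finite
limit, and
\[
\lim_{t\to\infty}\ \sup_{0\le x\le h(t)}|u(t,x)-Q(h(t)-x)|=0 .
\]
\item[(ii)] Let $W_\lambda$ be the bounded solution of $-W''+\lambda W=q'$ on $(0,\infty)$ with
$W(0)=0$. Then
\[
c=c_0-\chi_1\mu_1A(\lambda_1)+\chi_2\mu_2A(\lambda_2)+O(\chi^2),\qquad
A(\lambda)=\frac{\int_0^\infty e^{-c_0y}q^2(a-bq)W_\lambda\,dy}
{c_0\nu^{-2}+\int_0^\infty e^{-c_0y}(q')^2\,dy}>0 .
\]
\end{itemize}
\end{thm}

Several remarks are in order.

First, Theorem \ref{T2} removes (H1) from \cite[Theorem 1.3]{BS2} and strengthens both
alternatives. In the spreading case, the lower bound holds on the whole expanding habitat
and forces linear growth of $h$. To our knowledge, neither fact was known even under (H1).
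For the vanishing case, recall that $\lambda_{\min}(a,l)$ is the lower limit of the growth
rates of the linear problem over all long time intervals. Hence
$\lambda_{\min}(a,l)\le\Lambda((-l,l))$ and $l_*\le l^*$. The inequality can be strict. For
$a=2+\sin\ln(1+t^2)$, the upper limit of $t^{-1}\int_0^ta$ is $2+5^{-1/2}$, so
$l_*=\frac\pi2(2+5^{-1/2})^{-1/2}$, whereas $l^*=\frac\pi2$.

Second, Theorem \ref{T3} proves the existence part of the conjecture of \cite{YB} for weak
chemotaxis, and it disproves the independence part. Weak pure attraction gives $c<c_0$, and
weak pure repulsion gives $c>c_0$. This differs from the Cauchy problem on $\R$, where weak
attraction leaves the speed equal to $2\sqrt a$ \cite{SSX}. Recent stability results for
fronts on $\R$ can be found in \cite{Sh,IY}. Theorem \ref{T3} is perturbative, and $\chi^*$
is not explicit. For strong chemotaxis we bound $h'$ from both sides, but we do not know
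whether $h(t)/t$ converges.

Third, some of our tools come from earlier work. On the fixed domain $\R$, boundedness for
all sensitivities is due to Hassan, Shen and Zhang \cite{HSZ}, and Lemma \ref{l-bound}
follows their strategy of uniformly local integral estimates. The principle that a
population grows where it is locally small, because the drift is small there, is used in
\cite{HH,SSX,BS2}. Our addition is to apply it on windows attached to the front, and to
pass the resulting bound on to fixed windows. For almost periodic media without
chemotaxis, the critical length is described by a Lyapunov exponent in \cite{LLS}.
Lemma \ref{l-rigid} adapts the barriers and the weighted energy of Fife and McLeod
\cite{FM}; compare \cite{DMZ}. Lemma \ref{l-limit}(1) uses the familiar comparison of
supremum and infimum, as in \cite{TW,BS3}.

Finally, the results hold for the problem with two fronts,
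\begin{equation}\label{two}
\begin{cases}
u_t=u_{xx}-\chi_1(uv_{1,x})_x+\chi_2(uv_{2,x})_x+u(a-bu), & x\in I(t):=(g(t),h(t))\\
0=v_{i,xx}-\lambda_iv_i+\mu_iu\quad(i=1,2), & x\in I(t)\\
u=v_{i,x}=0, & x\in\partial I(t)\\
g'(t)=-\nu u_x(t,g(t)),\quad h'(t)=-\nu u_x(t,h(t)).
\end{cases}
\end{equation}
Now $a,b$ satisfy (H0) on $\R^2$ and need not be even. The datum $u_0\in C^2(\overline{I(0)})$
is nonnegative and nontrivial, and it vanishes on $\partial I(0)$. Put
\[
\ell(t)=h(t)-g(t),\qquad d(t,x)=\min\{1,h(t)-x,x-g(t)\},\qquad I_\infty=\bigcup_{t\ge0}I(t).
\]

\begin{thm}[Double free boundaries]\label{T4}
For arbitrary $\chi_1,\chi_2\ge0$, problem \eqref{two} has a unique global solution, and
exactly one of the following holds.
\begin{itemize}
\item[(i)] $I_\infty$ is bounded, $\Lambda(J)<0$ whenever $\overline J\subset I_\infty$, and
$\|u(t)\|_\infty\to0$.
\item[(ii)] For all large $t$, $md\le u\le Md$ on $I(t)$, and $h'(t),-g'(t)\in[\nu m,\nu M]$.
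\end{itemize}
Some datum on $I(0)$ leads to (i) if and only if $\Lambda(J)<0$ for some
$J\supset\overline{I(0)}$. Under the assumptions of Theorem \ref{T3}, in case (ii), the
conclusions of Theorem \ref{T3}(i) hold for $(u(t,x),h)$ and for $(u(t,-x),-g)$, with the
same $(c,Q)$.
\end{thm}

Section 2 contains preliminary results on equations without chemotaxis. Theorems \ref{T1},
\ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively, and Theorem \ref{T4}
in Section 6.

\section{Preliminary}

This section concerns scalar equations only. Throughout the paper we use the maximum
principle, Hopf's lemma, and the local $L^r$ and Schauder estimates for linear parabolic
equations \cite{LSU}.

\subsection{Principal Lyapunov exponents}

\begin{lem}\label{l-spec}
We have $a_{\inf}\le\Lambda(J)+\pi^2/|J|^2\le a_{\sup}$. If $\overline J\subset J'$, then
$\Lambda(J)<\Lambda(J')$.
\end{lem}

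\begin{proof}
The bounds follow by comparison with constant coefficients. Let $H_J(x,y)\le1$ be the
Dirichlet heat kernel of $J$ at time $1$. By the strong maximum principle and continuity,
$H_{J'}-H_J\ge\delta>0$ on $\overline J\times\overline J$. Let $S_J$ be the solution operator of
$z_t=z_{xx}+az$ on $J$ from time $n$ to time $n+1$. Since $a>0$, each term of the Duhamel
series of $S_J$ increases with $J$, and the first term has kernel $H_J$. Hence, for
$\phi\ge0$ supported in $\overline J$,
\[
S_{J'}\phi\ge S_J\phi+\delta\int\phi\ge(1+\delta e^{-a_{\sup}})S_J\phi\quad\text{on }J .
\]
Thus $z_{J'}(n)\ge(1+\delta e^{-a_{\sup}})^nz_J(n)$. The upper limit in \eqref{Lambda} can be
taken along integers, because $\|z_J(t)\|_\infty\le e^{a_{\sup}}\|z_J(n)\|_\infty$ for
$n\le t\le n+1$. The lemma follows.
\end{proof}

\subsection{Fisher-KPP equations in the frame of the front}

In this subsection $a,b$ are constants, $f(u)=u(a-bu)$, and $(c_0,q)$ is as in \eqref{q}. Put
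\[
\gamma=\min\{c_0/3,\kappa/2\},\qquad
\ip\phi\psi=\int_0^\infty e^{-c_0y}\phi\psi\,dy,\qquad
\cA\phi=\phi''-c_0\phi'+(a-2bq)\phi,
\]
and $\|\phi\|_*^2=\ip\phi\phi$. Note that $\cA q'=0$ and $\cA q=-bq^2$. If $\phi(0)=0$ and
$\phi,\phi',\phi''$ are $O(e^{\gamma y})$, then integration by parts gives
\begin{equation}\label{A}
\ip{\cA\phi}{q'}=-\frac{c_0}{\nu}\phi'(0),\qquad
-\ip{\cA\phi}\phi=\|q(\phi/q)'\|_*^2+\ip{bq}{\phi^2}.
\end{equation}

\begin{lem}\label{l-rigid}
Let $U\in C^{1,2}(\R\times[0,\infty))$, with $U,U_t,U_y,U_{yy}$ bounded, satisfy
\[
U_t=U_{yy}-k(t)U_y+f(U),\qquad U(t,0)=0,\qquad k(t)=\nu U_y(t,0).
\]
If $U\ge m\min\{1,y\}$ for some $m>0$, then $U\equiv q$ and $k\equiv c_0$.
\end{lem}

\begin{proof}
Let $h(t)=\int_0^tk$ and $u(t,x)=U(t,h(t)-x)$, so that $u_t=u_{xx}+f(u)$ for $x<h(t)$.

\smallskip
\noindent{\bf Claim.} {\it The function $s(t)=h(t)-c_0t$ is bounded on $\R$.}
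\smallskip

There are $0<\theta_-<1<\theta_+$ with $\theta_-q\le U\le\theta_+q$. Let
$\sigma=\inf_{y>0}(2c_0q'+bq^2)/q>0$. Given $t_0$, solve
\[
\theta'=\sigma\theta(1-\theta),\quad \xi'=c_0(2\theta-1),\qquad
\theta(t_0)=\theta_\pm,\quad \xi(t_0)=h(t_0)\pm1 .
\]
The function $w=\theta(t)q(\xi(t)-x)$ satisfies
\[
w_t-w_{xx}-f(w)=\theta(\theta-1)(2c_0q'+bq^2-\sigma q).
\]
So $w$ is a supersolution for the upper sign and a subsolution for the lower sign.
Take the upper sign, and suppose that $\xi$ first meets $h$ at $t_1>t_0$. Then $u\le w$ up to
time $t_1$ by the maximum principle, and both vanish at $(t_1,h(t_1))$. Hence
$h'(t_1)\le c_0\theta(t_1)<\xi'(t_1)$, which is impossible at a first contact. Thus $h<\xi$ for
$t\ge t_0$. With the lower sign, the same argument gives $h>\xi$. Since
$\int_{t_0}^\infty|\theta-1|\,dt=|\ln\theta_\pm|/\sigma$, we get a bound on $|s(t)-s(t_0)|$ that
does not depend on $t>t_0$. The claim is proved.

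Now put $R=U_{yy}-c_0U_y+f(U)$ and
\[
E(t)=\int_0^\infty e^{-c_0y}\Big(\frac{U_y^2}2-\frac{aU^2}2+\frac{bU^3}3\Big)dy+\frac{c_0}{2\nu^2}.
\]
Integration by parts gives
\begin{equation}\label{E}
\ip R{U_y}=\frac{c_0^2-k^2}{2\nu^2}-c_0E
\end{equation}
and $E'=-\ip R{U_t}$. For the latter, integrate by parts in the difference quotient, so that
$U_{ty}$ is not needed. As $U_t=R-(k-c_0)U_y$, we obtain
\[
(e^{c_0s}E)'=-e^{c_0s}P,\qquad P=\|R\|_*^2+\frac{(k-c_0)^2(k+c_0)}{2\nu^2}\ge0 .
\]
Since $s$ and $E$ are bounded, $P$ is integrable on $\R$. By \eqref{E}, $|E|\le C\sqrt P$. So the
monotone function $e^{c_0s}E$ tends to $0$ along sequences going to $+\infty$ and to
$-\infty$. It therefore vanishes identically, and so does $P$. Thus $k\equiv c_0$, and
$U(t,\cdot)$ solves the same initial value problem as $q$.
\end{proof}

\begin{lem}\label{l-lin}
Let $p\in C^{1,2}((-\infty,0]\times[0,\infty))$ satisfy
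$|p|+|p_t|+|p_y|+|p_{yy}|\le Ce^{\gamma y}$ and
\begin{equation}\label{lin}
p_t=\cA p-\nu p_y(t,0)q',\qquad p(t,0)=0 .
\end{equation}
Then $p\equiv0$.
\end{lem}

\begin{proof}
The function $E=-\ip{\cA p}p$ is bounded. By the symmetry of $\cA$ and by \eqref{A},
\[
E'=-2\ip{\cA p}{p_t}=-2\|\cA p\|_*^2-2c_0\,p_y(t,0)^2 .
\]
Hence $\|\cA p\|_*^2$ is integrable on $(-\infty,0]$. Since $|E|\le C\|\cA p\|_*$, we have
$E(t_n)\to0$ for some $t_n\to-\infty$. Thus $E\le0$, and \eqref{A} gives $p\equiv0$.
\end{proof}

\section{Globally defined solutions}

Here we prove Theorem \ref{T1}, after five lemmas. All lemmas in Sections 3--5 concern
\eqref{two}. This covers \eqref{one}: after even extension in $x$, its solutions are exactly
the even solutions of \eqref{two}, with $g=-h$.

We extend $u$ by zero outside $I(t)$, and put
\[
\beta=\chi_1v_{1,x}-\chi_2v_{2,x},\qquad \tilde a=a-bu-\beta_x,\qquad
\cL\phi=\phi_t-\phi_{xx}+\beta\phi_x-\tilde a\phi .
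\]
Then $\cL u=0$, and the maximum principle applies to the linear operator $\cL$. For smooth
$\phi$, integration by parts gives
\begin{equation}\label{weak}
\frac d{dt}\int u\phi\,dx=\int u\big(\phi_t+\phi_{xx}+\beta\phi_x+(a-bu)\phi\big)dx
-\frac{h'\phi(t,h)-g'\phi(t,g)}\nu .
\end{equation}

\begin{lem}[Local existence]\label{l-local}
Problem \eqref{two} has a unique solution on a maximal interval $[0,T_{\max})$. For $t>0$,
$u>0$ in $I(t)$ and $g'<0<h'$. If $T_{\max}<\infty$, then $\|u(t)\|_{C^1(\overline{I(t)})}$ is
unbounded as $t\to T_{\max}$.
\end{lem}

\begin{proof}
This is standard; compare \cite[Lemma 3.1]{BS2}. Put $w(y)=u(t,g+\ell y)$ for $0\le y\le1$, and
use the time variable $\tau=\int_0^t\ell^{-2}$. The problem becomes
\begin{gather*}
w_\tau=w_{yy}-\big(\nu(1-y)w_y(0)+\nu yw_y(1)+\ell\beta\big)w_y+\ell^2\tilde aw,\qquad w(0)=w(1)=0,\\
g_\tau=-\nu\ell w_y(0),\qquad h_\tau=-\nu\ell w_y(1),\qquad t_\tau=\ell^2 .
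\end{gather*}
The nonlinear terms define a map from $\{(w,g,h,t)\in C^1([0,1])\times\R^3\mid g<h\}$ to
$L^2(0,1)\times\R^3$. It is Lipschitz on bounded sets on which $\ell$ is bounded away from $0$.
The fractional power space $X^{7/8}$ of the Dirichlet Laplacian on $L^2(0,1)$ embeds in
$C^1([0,1])$. So the theory of semilinear equations with a sectorial operator
\cite[Section 3.3]{He} gives a unique local solution. This solution continues as long as
$\|w\|_{C^1}$, $|g|$, $|h|$, $t$ and $1/\ell$ stay bounded. It is classical for $t>0$ by Schauder
theory. The strong maximum principle and Hopf's lemma give the signs. Hence $\ell\ge\ell(0)$,
and the continuation criterion follows.
\end{proof}

\begin{lem}\label{l-beta}
For $x\in I(t)$,
\[
|\beta(t,x)|\le\chi\int e^{-\kappa|x-y|}u(t,y)\,dy,\qquad |\beta_x(t,x)|\le\chi\|u(t)\|_\infty .
\]
\end{lem}

\begin{proof}
Let $\omega=\sqrt{\lambda_i}$. The Neumann Green function $G$ of $-\partial_x^2+\lambda_i$ on $I(t)$
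satisfies, for $x<y$,
\[
0\le G_x(x,y)=\frac{\sinh\omega(x-g)\,\cosh\omega(h-y)}{\sinh\omega\ell}
\le\frac{\sinh\omega(\ell-|x-y|)}{\sinh\omega\ell}\le e^{-\omega|x-y|}.
\]
By reflection, $|G_x|\le e^{-\omega|x-y|}$ also for $x>y$. This gives the first bound. The second
follows from $v_{i,xx}=\lambda_iv_i-\mu_iu$ and $0\le\lambda_iv_i\le\mu_i\|u(t)\|_\infty$.
\end{proof}

\begin{lem}\label{l-bound}
The function $u$ is bounded on $[0,T_{\max})$. There is a universal $M_0$ such that $u\le M_0$
for $2\le t<T_{\max}$.
\end{lem}

\begin{proof}
Fix $0<\ep\le\min\{1,\kappa\}$ with $8\chi\ep\le\kappa b_{\inf}$. For $z\in\R$ put
$\phi(x)=1/\cosh(\ep(x-z))$ and $N_z(t)=\int u\phi$. Then $|\phi'|\le\ep\phi$, $\phi''\le\phi$,
$\int\phi=\pi/\ep$, and $\phi(x)\le e^{\ep|x-y|/2}\sqrt{\phi(x)\phi(y)}$. By Lemma \ref{l-beta} and
Young's convolution inequality,
\[
\int u|\beta\phi'|\le\ep\chi\iint e^{-\kappa|x-y|/2}(u\sqrt\phi)(x)\,(u\sqrt\phi)(y)\,dx\,dy
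\le\frac{4\ep\chi}\kappa\int u^2\phi\le\frac{b_{\inf}}2\int u^2\phi .
\]
The boundary term in \eqref{weak} is nonpositive. By the Cauchy-Schwarz inequality,
\[
N_z'\le(a_{\sup}+1)N_z-\frac{\ep b_{\inf}}{2\pi}N_z^2 .
\]
Hence $\sup_zN_z$ is bounded on $[0,T_{\max})$. For $t\ge1$ its bound is universal, because
solutions of the logistic equation at time $1$ are bounded independently of their initial
values.

Suppose that $\sup_zN_z\le N$ on $[s,T_{\max})$. Then $|\beta|\le\chi N$ there, since
$e^{-\kappa|x-z|}\le\phi(x)$. The heat kernel satisfies $\Gamma(r,x-z)\le r^{-1/2}\phi(x)$ for
$r\le1$, and $\|\Gamma_x(r,\cdot)\|_{L^1}=(\pi r)^{-1/2}$. Using the backward heat kernel as test
function in \eqref{weak}, we get for $0<t-s\le1$
\[
\|u(t)\|_\infty\le\frac N{\sqrt{t-s}}
+\int_s^t\Big(\frac{\chi N}{\sqrt{\pi(t-r)}}+a_{\sup}\Big)\|u(r)\|_\infty\,dr .
\]
Choose $\tau\in(0,1]$ with $\chi N\sqrt{\pi\tau}+2a_{\sup}\tau\le\frac12$. For $t\le s+\tau$, the finite
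number $Y=\sup_{s<r\le t}\sqrt{r-s}\,\|u(r)\|_\infty$ satisfies $Y\le N+Y/2$. Thus
$\|u(t)\|_\infty\le2N/\sqrt{t-s}$. Both assertions follow by varying $s$.
\end{proof}

\begin{lem}\label{l-front}
Let $0<\tau\le\min\{1,t\}$. Suppose that $u\le M_1$ and $|\beta|,|\tilde a|\le K$ during
$[t-\tau,t]$. Then
\[
u(t,x)\le2M_1e^K(K+1/\tau)\min\{h(t)-x,\,x-g(t)\}\qquad\forall\,x\in I(t).
\]
\end{lem}

\begin{proof}
Let $\omega=K+1/\tau$. For $s\in[t-\tau,t]$ and $x\in\overline{I(s)}$ put
\[
\rho=e^{-\omega(h(t)-x+t-s)}\le1,\qquad w(s,x)=2M_1e^{K(s-t+\tau)}(1-\rho).
\]
Then
\[
\cL w=2M_1e^{K(s-t+\tau)}\big[\omega(\omega-1-\beta)\rho+(K-\tilde a)(1-\rho)\big]\ge0 .
\]
Also $w(t-\tau,\cdot)\ge2M_1(1-e^{-1})\ge M_1$. Hence $u\le w$, which at $s=t$ gives the bound by
$h(t)-x$. The left front is treated in the same way.
\end{proof}

By Lemmas \ref{l-beta}--\ref{l-front}, there are universal $K,M\ge1$ such that
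\begin{equation}\label{univ}
u\le Md,\qquad |\beta|,|\tilde a|\le K,\qquad h',-g'\le\nu M\qquad\text{for }3\le t<T_{\max}.
\end{equation}

\begin{lem}\label{l-reg}
Let $\ell_0>0$. There is $C$, depending only on $\ell_0$ and universal constants, such that if
$t\ge4$ and $\ell(t-1)\ge\ell_0$, then
\[
\|u(t)\|_{C^{3/2}(\overline{I(t)})}\le C,\qquad
\|u(t')-u(t)\|_{L^\infty(\R)}\le C(t'-t)^{1/2}\quad\forall\,t'\in[t,T_{\max}).
\]
\end{lem}

\begin{proof}
The function $U(s,y)=u(s,h(s)-y)$ vanishes at $y=0$ and solves
$U_s=U_{yy}+(\beta-h')U_y+\tilde aU$. The coefficients are bounded by \eqref{univ}. The equation
holds on $[t-\rho,t]\times(0,\frac34\ell(t))$, where $\rho=\min\{1,\ell_0/(8\nu M)\}$. Local $L^7$
estimates and the Sobolev embedding bound $U$ in $C^{3/4,3/2}$ on
$[t-\rho/2,t]\times[0,\frac23\ell(t)]$. The same holds from the left front. As $g',h'$ are
bounded, both estimates follow.
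\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider \eqref{two}, and suppose that $T_{\max}<\infty$. By Lemmas \ref{l-beta} and
\ref{l-bound}, $u,\beta,\tilde a$ are bounded. By Lemma \ref{l-front}, $g'$ and $h'$ are bounded on
$[T_{\max}/2,T_{\max})$. The $L^7$ estimates just used then bound $u_x$ near $T_{\max}$. This
contradicts Lemma \ref{l-local}, so $T_{\max}=\infty$. If the coefficients and the data are
even, so is the solution, by uniqueness. The theorem now follows from \eqref{univ}.
\end{proof}

\section{Spreading and vanishing}

The proof of Theorem \ref{T2} rests on three lemmas. The first carries a lower bound from one
point to the points around it, up to the front.

\begin{lem}\label{l-pos}
Given $\ell_0,\ep,R>0$, there is $\delta>0$, depending only on these numbers and on universal
constants, with the following property. If $t\ge5$, $\ell(t-2)\ge\ell_0$ and $u(t,x_0)\ge\ep$, then
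\[
u(t,x)\ge\delta\,d(t,x)\qquad\text{for }x\in I(t),\ |x-x_0|\le R .
\]
\end{lem}

\begin{proof}
By Lemma \ref{l-reg}, there is $\tau=\tau(\ell_0,\ep)\in(0,1]$ such that $u(s,x_0)\ge\ep/2$ for
$s\in[t-\tau,t]$. By symmetry we may assume that $x\ge x_0$. Put
\[
X=\min\{h(t),x_0+R+1\},\qquad S=\max\{(R+1)/\tau,\nu M\},\qquad \xi(s)=X-S(t-s).
\]
Then $\xi(t-\tau)\le x_0$, and $\xi\le h$ on $[t-\tau,t]$. On the triangle
$\{s\le t,\ x_0\le x\le\xi(s)\}$ consider
\[
w(s,x)=\frac\ep2e^{-\omega(R+1)}e^{-K(s-t+1)}\big(e^{\omega(\xi(s)-x)}-1\big),\qquad \omega=S+K .
\]
We have $\cL w\le0$, because $\omega S-\omega^2-\omega\beta\le0$ and $K+\tilde a\ge0$. Moreover,
$w\le\ep/2\le u$ on $x=x_0$, and $w=0\le u$ on $x=\xi(s)$. Hence
$u(t,x)\ge\frac\ep2e^{-\omega(R+1)-K}\omega(X-x)$. Finally, $X-x\ge d(t,x)$ when $x\le x_0+R$.
\end{proof}

Let $L=\pi\sqrt{8/a_{\inf}}$ and $\psi(y)=\sin^2(\pi y/L)$. A {\it window} is an interval
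$[\xi(t),\xi(t)+L]\subset\overline{I(t)}$, where $\xi$ is a constant, $g(t)$, or $h(t)-L$. Its mass is
\[
F_\xi(t)=\int_\xi^{\xi+L}u(t,x)\psi(x-\xi)\,dx>0 .
\]

\begin{lem}\label{l-window}
There is a universal $\delta_0>0$ with the following property. If $s\ge5$, $\ell(s-2)\ge L$, and
$\xi$ defines a window at time $s$, then
\[
F_\xi(t)\ge\min\{\delta_0,\ F_\xi(s)e^{a_{\inf}(t-s)/2}\}\qquad\forall\,t\ge s .
\]
\end{lem}

\begin{proof}
It is enough to show that $F_\xi'\ge\frac12a_{\inf}F_\xi$ whenever $F_\xi\le\delta_0$. With
$\omega=\pi/L$ and any $\theta\in\R$,
\[
\psi''+\theta\psi'=2\Big(\omega\cos\omega y+\frac\theta2\sin\omega y\Big)^2
-\Big(2\omega^2+\frac{\theta^2}2\Big)\psi\ge-\Big(\frac{a_{\inf}}4+\frac{\theta^2}2\Big)\psi .
\]
Both $\psi$ and $\psi'$ vanish at $0$ and $L$. So the computation leading to \eqref{weak} gives
\begin{equation}\label{F}
F_\xi'\ge\int_\xi^{\xi+L}u\psi\Big(\frac34a_{\inf}-\frac{(\beta-\xi')^2}2-b_{\sup}u\Big)dx .
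\end{equation}
Let $0<\eta<L^2$ and $R>0$. Suppose that $u(t,x_0)>\eta$ at a point within distance $R$ of the
window. Then Lemma \ref{l-pos} gives
\[
F_\xi(t)\ge\delta(L,\eta,R+L)\int_0^L\min\{1,y,L-y\}\psi(y)\,dy=:2\delta_0 .
\]
So if $F_\xi(t)\le\delta_0$, then $u(t,\cdot)\le\eta$ within distance $R$ of the window. By Lemma
\ref{l-beta},
\[
|\beta|\le\frac{2\chi}\kappa(\eta+Me^{-\kappa R})\quad\text{on the window}.
\]
If $\xi$ is not constant, the window touches a front. The mean value theorem on an interval of
length $\sqrt\eta$ at that front, together with Lemma \ref{l-reg}, gives
$|\xi'|\le\nu(\eta^{1/2}+C\eta^{1/4})$. Now fix universal $\eta$ and $R$ for which these bounds
imply $\frac12(\beta-\xi')^2+b_{\sup}u\le\frac14a_{\inf}$, and use \eqref{F}.
\end{proof}

The third lemma compares small solutions with powers of $z_J$.

\begin{lem}\label{l-power}
Let $p>0$, $p\ne1$, and $Z=e^{2(1-p)a_{\sup}t}z_J^p$. There is $\eta_p>0$ such that
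$(p-1)\cL Z\le0$ in $J\cap I(t)$ whenever $t>0$ and $\|u(t)\|_\infty\le\eta_p$.
\end{lem}

\begin{proof}
With $r=(z_J)_x/z_J$, we have $\cL Z/Z=2(1-p)a_{\sup}+pa-\tilde a-p(p-1)r^2+p\beta r$. Completing
the square in $r$ gives
\[
(p-1)\frac{\cL Z}Z\le-(p-1)^2a_{\sup}+|p-1|\,|a-\tilde a|+\frac{p\beta^2}4 .
\]
By Lemma \ref{l-beta}, $|a-\tilde a|+|\beta|\le C\|u(t)\|_\infty$. The lemma follows.
\end{proof}

\begin{prop}\label{P}
The following hold for \eqref{two}.
\begin{itemize}
\item[(1)] If $I_\infty$ is bounded, then $\|u(t)\|_\infty\to0$, and $\Lambda(J)<0$ whenever
$\overline J\subset I_\infty$.
\item[(2)] There is a universal $m>0$ such that, if $I_\infty$ is unbounded, then $u\ge md$ and
$h',-g'\ge\nu m$ for all large $t$.
\item[(3)] If $\overline{I(0)}\subset J$ and $\Lambda(J)<0$, then $I_\infty$ is bounded whenever
$\|u_0\|_\infty$ is small enough.
\end{itemize}
\end{prop}

\begin{proof}
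(1) Suppose that $\|u(t_n)\|_\infty\ge2\ep>0$ with $t_n\to\infty$. By Lemma \ref{l-reg},
$\|u(t)\|_\infty\ge\ep$ on intervals $[t_n,t_n+\tau]$ of a fixed length. Lemma \ref{l-pos}, with
$\ell_0=\ell(0)$ and $R=|I_\infty|$, gives $u\ge\delta d$ on these intervals, and hence
$h'\ge\nu\delta$ on them. This is impossible since $h$ is bounded. Thus $\|u(t)\|_\infty\to0$.

Let $\overline J\subset I_\infty$ and $p>1$. Choose $t_1>0$ such that $\overline J\subset I(t)$ and
$\|u(t)\|_\infty\le\eta_p$ for $t\ge t_1$. For small $\ep>0$ we have $u(t_1)\ge\ep Z(t_1)$ on $J$. By
Lemma \ref{l-power}, $u\ge\ep Z$ on $J$ for all $t\ge t_1$. As $u$ is bounded,
$p\Lambda(J)\le2(p-1)a_{\sup}$. Letting $p\to1$ gives $\Lambda(J)\le0$. The same holds for a slightly
larger interval, so $\Lambda(J)<0$ by Lemma \ref{l-spec}.

\smallskip
(2) Now $\ell(t)\to\infty$. By Lemma \ref{l-window}, there is $T_1\ge5$ with $\ell(T_1-2)\ge L$ such
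that both moving windows, $\xi=g$ and $\xi=h-L$, have mass at least $\delta_0$ for $t\ge T_1$.

\smallskip
\noindent{\bf Claim.} {\it There is $T\ge T_1$ such that, for $t\ge T$, every window has mass at
least $\delta_0$.}
\smallskip

The fixed windows contained in $\overline{I(T_1)}$ form a compact family, so their masses at
time $T_1$ have a positive minimum. By Lemma \ref{l-window}, all of these masses are at least
$\delta_0$ after some time $T$. Any other fixed window is contained in $\overline{I(s)}$ for a first
time $s>T_1$. At that time one of its endpoints is a front, so it coincides with a moving
window, and $F_\xi(s)\ge\delta_0$. By Lemma \ref{l-window}, $F_\xi(t)\ge\delta_0$ for all $t\ge s$. This
proves the claim.

For $t\ge T$, each $x\in I(t)$ lies in a window. By the claim, that window contains a point where
$u\ge\delta_0/L$. Lemma \ref{l-pos} gives $u(t,x)\ge md(t,x)$ with $m=\delta(L,\delta_0/L,L)$. The
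free boundary conditions then give $h',-g'\ge\nu m$.

\smallskip
(3) Choose $p\in(0,1)$ with $p\Lambda(J)+2(1-p)a_{\sup}<0$. Then
$\|Z(t)\|_\infty\le C_1e^{-\sigma t}$ for some $C_1,\sigma>0$. Let $\ep=\|u_0\|_\infty$. As long as
$\overline{I(t)}\subset J$ and $\|u(t)\|_\infty<\eta_p$, Lemma \ref{l-power} gives $u\le\ep Z$. Then
\eqref{weak} with $\phi=1$ yields
\[
\ell(t)-\ell(0)\le\nu\Big(\int u_0+a_{\sup}\int_0^t\!\!\int u\Big)
\le\nu\ep|J|\Big(1+\frac{a_{\sup}C_1}\sigma\Big).
\]
Take $\ep$ so small that $C_1\ep<\eta_p$ and the right side is less than the distance from
$I(0)$ to $\partial J$. Then neither condition can fail at a first time, and so $I_\infty\subset J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{P} to the even extension. If $h_\infty<\infty$, then (1) gives $u\to0$ and
$\Lambda((-l,l))<0$ for all $l<h_\infty$, so that $h_\infty\le l_*$. If $h_\infty=\infty$, then (2) and
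\eqref{univ} give (ii). Since $h_\infty>h_0$, vanishing is impossible when $h_0\ge l_*$. If $h_0<l_*$,
then $\Lambda((-l,l))<0$ for some $l>h_0$, and (3) applies.
\end{proof}

\section{Spreading speed and convergence}

We turn to Theorem \ref{T3}. The constants $a,b,\lambda_1,\lambda_2,\nu$ are fixed, and
$\chi\le b/3$. Hence all universal constants are fixed, and we may assume that $M\ge a/b$. The
notation of Section 2.2 is in force.

Take a solution of \eqref{two} with $I_\infty$ unbounded. Translate time so that \eqref{univ},
Lemma \ref{l-reg} with $\ell_0=1$, and the bounds of Proposition \ref{P}(2) all hold for $t\ge0$.
We call
\[
U(t,y)=u(t,h(t)-y)\quad(t,y\ge0),\qquad k(t)=h'(t)=\nu U_y(t,0)
\]
a {\it profile}. Forward time translates of a profile are profiles. Every profile satisfies
$\ell(t)\ge2\nu mt$ and
\begin{equation}\label{U}
U_t=U_{yy}-kU_y-(UB)_y+f(U)\quad\text{for }0<y<\ell(t),\qquad U(t,0)=0 .
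\end{equation}
Here $B=\chi_1\mu_1V_{1,y}-\chi_2\mu_2V_{2,y}$, where $-V_{i,yy}+\lambda_iV_i=U$ on $(0,\ell(t))$ with
Neumann conditions. By Lemma \ref{l-beta}, $|B|+|B_y|\le C\chi$.

\begin{lem}\label{l-limit}
Let $(U_n,k_n)$ be profiles for parameters with $\chi=\chi^{(n)}\le b/3$, and let $t_n\to\infty$.
\begin{itemize}
\item[(1)] If $y_n\to\infty$ and $\ell_n(t_n)-y_n\to\infty$, then $U_n(t_n+t,y_n+y)\to a/b$ locally
uniformly on $\R^2$.
\item[(2)] If $\chi^{(n)}\to0$, then $U_n(t_n+t,y)\to q(y)$ and $\partial_yU_n(t_n+t,y)\to q'(y)$
locally uniformly on $\R\times[0,\infty)$. In particular, $k_n(t_n+t)\to c_0$ locally uniformly.
\end{itemize}
\end{lem}

\begin{proof}
By the $L^r$ estimates, the translates, their $y$-derivatives and $k_n(t_n+\cdot)$ converge locally
uniformly along subsequences. It suffices to identify the limits.

(1) A limit $U$ satisfies $m\le U\le M$ and
\[
U_t=U_{yy}-(k+B)U_y+U(a-B_y-bU)\quad\text{on }\R^2,
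\]
where the $V_i$ are now the bounded solutions on $\R$. Let $\omega=\sup U-\inf U$. Since
$\inf U\le\lambda_iV_i\le\sup U$, we have $|B_y|\le b\omega/3$. Compare $U$ with solutions of
$w'=w(a\pm b\omega/3-bw)$ started at times tending to $-\infty$. This gives
$a/b-\omega/3\le U\le a/b+\omega/3$. Hence $\omega=0$ and $U\equiv a/b$.

(2) A limit solves the equation of Lemma \ref{l-rigid}, with $k$ bounded and uniformly H\"older
continuous, and $m\min\{1,y\}\le U\le M$. Schauder estimates bound $U_t,U_y,U_{yy}$. So
Lemma \ref{l-rigid} applies.
\end{proof}

The next lemma takes the place of the comparison principle. For two pairs $(U^j,k^j)$, $j=1,2$,
put
\[
D(t)=\max\Big\{|k^1(t)-k^2(t)|,\ \sup_{y\ge0}e^{-\gamma y}|U^1(t,y)-U^2(t,y)|\Big\}.
\]

\begin{lem}\label{l-contr}
There are $\chi^*\in(0,b/3]$ and $N\ge1$ such that the following hold for $\chi\le\chi^*$ and $t\ge2N$.
\begin{itemize}
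\item[(1)] For any two profiles with the same parameters,
\begin{equation}\label{contr}
D(t)\le\frac12\sup_{[t-N,t]}D+e^{-\gamma\nu mt/2}.
\end{equation}
\item[(2)] If $(U^1,k^1)$ is a profile and $(U^2,k^2)=(q,c_0)$, then \eqref{contr} holds with
$N\chi$ added to the right side.
\end{itemize}
\end{lem}

\begin{proof}
Suppose not. Then, for each large $n$, (1) or (2) fails with $N=n$, some $\chi^{(n)}\le1/n$, and some
$t_n\ge2n$. We omit the index $n$ on $U^j,k^j,B^j$ and $D$. When $U^2=q$ we set $B^2=0$, so that
\eqref{U} still holds. Put
\[
R_n=\nu mt_n,\qquad S_n=\sup_{[t_n-n,t_n]}D .
\]
Then $S_n>e^{-\gamma R_n/2}$, and $S_n>n\chi^{(n)}$ if it is (2) that fails. Both pairs solve \eqref{U} on
$[t_n-n,t_n]\times(0,R_n)$. Move $t_n$ to $0$, and set
\[
p_n=(U^1-U^2)/S_n,\qquad \widetilde B=(B^1-B^2)/S_n .
\]
For $-n\le t\le0$ we have $|p_n|\le e^{\gamma y}$ and $\nu|p_{n,y}(t,0)|\le1$. On $0<y<R_n$,
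\begin{equation}\label{pn}
p_{n,t}=p_{n,yy}-k^1p_{n,y}+(a-bU^1-bU^2)p_n-\nu p_{n,y}(t,0)U^2_y-(p_nB^1)_y-(U^2\widetilde B)_y .
\end{equation}

\smallskip
\noindent{\bf Claim.} {\it $|\widetilde B|+|\widetilde B_y|\le Cn^{-1}e^{\gamma y}$ on $[-n,0]\times[0,R_n]$.}
\smallskip

In case (2) this follows from $|B^1|+|B^1_y|\le C\chi^{(n)}$. In case (1), the function
$V=(V_i^1-V_i^2)/S_n$ satisfies
\[
|-V_{yy}+\lambda_iV|\le e^{\gamma y},\qquad V_y(t,0)=0,\qquad
|V(t,R_n)|\le M\lambda_i^{-1}e^{\gamma R_n/2}.
\]
Since $\gamma^2\le\lambda_i/4$, the maximum principle gives $|V|\le4M\lambda_i^{-1}\cosh\gamma y$. Then
$|V_{yy}|\le Ce^{\gamma y}$, and $|V_y|\le Ce^{\gamma y}$ by integration from $0$. The claim follows,
as $\chi^{(n)}\le1/n$.

Recall that $D(0)>S_n/2+e^{-\gamma R_n/2}$. So either $\nu|p_{n,y}(0,0)|>\frac12$, in which case we put
$y_n=0$, or there is $y_n$ with
\[
e^{-\gamma y_n}|U^1-U^2|(0,y_n)>S_n/2+e^{-\gamma R_n/2}.
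\]
In the second case, $e^{-\gamma y_n}|p_n(0,y_n)|>\frac12$. Also $y_n\le R_n/2+\gamma^{-1}\ln M$, because
$|U^1-U^2|\le M$.

Suppose that $(y_n)$ has a bounded subsequence. By the $L^r$ estimates for \eqref{pn}, a further
subsequence of $p_n$ converges to some $p$, together with the $y$-derivatives, locally uniformly
on $(-\infty,0]\times[0,\infty)$. The choice of $y_n$ gives $p\not\equiv0$. By the claim and Lemma
\ref{l-limit}(2), $p$ solves \eqref{lin}, with $|p|\le e^{\gamma y}$ and $\nu|p_y(t,0)|\le1$. The $L^r$
estimates make $p_y(\cdot,0)$ uniformly H\"older continuous. Schauder estimates then give the
derivative bounds required in Lemma \ref{l-lin}. Hence $p\equiv0$, a contradiction.

Suppose instead that $y_n\to\infty$. By \eqref{pn}, the claim, and both parts of Lemma
\ref{l-limit}, a subsequence of $e^{-\gamma y_n}p_n(t,y_n+y)$ converges locally uniformly to a
solution of
\[
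p_t=p_{yy}-c_0p_y-ap\quad\text{on }(-\infty,0]\times\R,\qquad |p|\le e^{\gamma y},\quad |p(0,0)|\ge\tfrac12 .
\]
Comparison from time $-T$ gives $|p(0,0)|\le e^{(\gamma^2-c_0\gamma-a)T}$. This tends to $0$ as
$T\to\infty$, since $\gamma<c_0$. We have again reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Choose $0<\sigma\le\gamma\nu m/2$ with $e^{\sigma N}\le\frac32$. For any two profiles, $D\le(1+\nu)M$.
By \eqref{contr}, the function $Y(t)=\sup_{0\le s\le t}e^{\sigma s}D(s)$ satisfies $Y\le C+\frac34Y$. Hence
\begin{equation}\label{decay}
D(t)\le4Ce^{-\sigma t}\qquad\forall\,t\ge0,
\end{equation}
with $C$ independent of the two profiles. Profiles exist by Theorem \ref{T2}. Apply \eqref{decay}
to a profile and all its forward translates. We obtain $c$ and $Q$ with
\begin{equation}\label{conv}
|k(t)-c|+\sup_{y\ge0}e^{-\gamma y}|U(t,y)-Q(y)|\le C'e^{-\sigma t}.
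\end{equation}
By \eqref{decay} again, all profiles have the same limit. Clearly $c\ge\nu m$ and
$m\min\{1,y\}\le Q\le M$. By the $L^r$ estimates we may pass to the limit in \eqref{U} and in
$k=\nu U_y(t,0)$. This gives \eqref{Q}, except for the condition at infinity.

Let $\ep>0$. By Lemma \ref{l-limit}(1), there is $R$ such that $|U(t,y)-a/b|\le\ep$ whenever $t\ge R$
and $R\le y\le\ell(t)-R$. Hence $|Q-a/b|\le\ep$ on $[R,\infty)$, and so $Q(\infty)=a/b$. Using \eqref{conv}
on $[0,R]$, we also get
\[
\limsup_{t\to\infty}\ \sup_{0\le y\le\ell(t)-R}|U(t,y)-Q(y)|\le2\ep .
\]
Since $g(t)\to-\infty$, this range of $y$ eventually covers $0\le x\le h(t)$. Finally, $h(t)-ct$
converges because $k-c$ is integrable.

\smallskip
(ii) Put $P=Q-q$. Letting $t\to\infty$ in Lemma \ref{l-contr}(2) gives
\begin{equation}\label{Pbound}
|c-c_0|\le2N\chi,\qquad |P(y)|\le2N\chi e^{\gamma y}.
\end{equation}
For bounded $\phi$, write $B[\phi]=\chi_1\mu_1V_1'-\chi_2\mu_2V_2'$, where $V_i$ is the bounded solution
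of $-V_i''+\lambda_iV_i=\phi$ with $V_i'(0)=0$. Subtracting \eqref{q} from \eqref{Q} gives
\[
\cA P=(c-c_0)Q'+bP^2+(QB[Q])',\qquad P(0)=0,\qquad \nu P'(0)=c-c_0 .
\]
Pair this with $q'$. By \eqref{A} and the identity $(e^{-c_0y}q')'=-e^{-c_0y}f(q)$,
\[
(c-c_0)\Big(\frac{c_0}{\nu^2}+\|q'\|_*^2+\ip P{f(q)}\Big)=-\ip{QB[Q]}{f(q)}-b\ip{P^2}{q'} .
\]
Comparison with a multiple of $\cosh\gamma y$, as in the proof of Lemma \ref{l-contr}, gives
$|B[P]|\le C\chi^2e^{\gamma y}$. Also $|B[q]|\le C\chi$. By \eqref{Pbound} and $2\gamma<c_0$, it follows that
\[
(c-c_0)\Big(\frac{c_0}{\nu^2}+\|q'\|_*^2\Big)=-\ip{qB[q]}{f(q)}+O(\chi^2).
\]
Differentiating the equations for $V_i$ shows that
$B[q]=\chi_1\mu_1W_{\lambda_1}-\chi_2\mu_2W_{\lambda_2}$. This is the stated expansion. Since $q'>0$, the
maximum principle gives $W_\lambda>0$ on $(0,\infty)$. As $0<q<a/b$ there, $A(\lambda)>0$.
\end{proof}

\section{Double free boundaries}

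The estimates above were proved for \eqref{two}, so it remains only to collect them.

\begin{proof}[Proof of Theorem \ref{T4}]
Global existence and uniqueness were shown in the proof of Theorem \ref{T1}. The dichotomy
follows from Proposition \ref{P}(1),(2) and \eqref{univ}.

Suppose that (i) occurs for some datum. Since $g'<0<h'$, there is $J$ with
$\overline{I(0)}\subset J$ and $\overline J\subset I_\infty$, and then $\Lambda(J)<0$. The converse is
Proposition \ref{P}(3).

The proof of Theorem \ref{T3}(i) applies to every solution of \eqref{two} that satisfies (ii). When
$a,b$ are constants, the reflection $x\mapsto-x$ maps such solutions to such solutions. This
gives the assertion for the left front, with the same $(c,Q)$.
\end{proof}

\end{document}
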